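\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ncal}{\mathcal{N}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf Bistable pulsating waves with periodic advection:\\ a short proof of existence and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Xu recently proved that a bistable reaction-diffusion equation with periodic advection and possibly nonsymmetric diffusion has moving pulsating waves when the period $L$ is small and the homogenized speed is nonzero. We give a short proof of their theorem. When the phase of the wave is measured in a harmonic coordinate, homogenization reduces to taking a mean value. One energy inequality then shows that the resolvent is of size $O(L)$ on functions with zero mean, and the wave is the fixed point of an explicit contraction. Existence, uniformity in the direction and the $O(L)$ convergence rate are obtained together. The same fixed point gives the first-order expansion of the speed, also for reactions that depend on the space variable.
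\end{abstract}

\section{Introduction and main results}

In a periodic medium, an invasion front usually has no fixed shape: it repeats itself each time it crosses a cell. When the cells are small, such a front should resemble the traveling wave of an averaged medium. This paper concerns that regime for the equation
\begin{equation}\label{equation}
u_t=\nabla\cdot(A(x/L)\nabla u)+B(x/L)\cdot\nabla u+f(x/L,u),\quad t\in\R,\ x\in\R^N,
\end{equation}
where $N\ge1$ and $L>0$.

Our hypotheses are those of Ding and Xu \cite{dx}. Write $\T^N=\R^N/\Z^N$. The real matrix field $A\in C^2(\T^N)$ need not be symmetric, and satisfies
$$A(y)X\cdot X\ge\eta_0|X|^2\quad\hbox{for all }\,y\in\T^N,\ X\in\R^N,$$
with $\eta_0>0$. The vector field $B\in C^1(\T^N)$ is arbitrary. The reaction $f\in C^3(\T^N\times[0,1])$ satisfies
$$f(y,0)=f(y,1)=0,\quad \partial_uf(y,0)<0,\quad \partial_uf(y,1)<0\quad\hbox{for all }\,y\in\T^N.$$
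We fix a $C^3$ extension of $f$ to $\T^N\times\R$ for which $\partial_uf$ and $\partial_u^2f$ are bounded, $f>0$ for $u<0$, and $f<0$ for $u>1$.

\begin{definition}\label{defi}
A {\bf pulsating wave} of \eqref{equation} in the direction $e\in\mathbb S^{N-1}$ is a pair $(\phi,c)$, with $\phi:\R\times\T^N\to(0,1)$ and $c\in\R$, such that $\phi(x\cdot e-ct,x/L)$ is a classical entire solution of \eqref{equation} and
\begin{equation}\label{limits}
\phi(-\infty,y)=1,\quad \phi(+\infty,y)=0\quad\hbox{uniformly in }\,y\in\T^N.
\end{equation}
The wave is {\bf moving} if $c\ne0$.
\end{definition}

We refer to \cite{xin} for the history of this notion. For small periods, moving waves were constructed by Heinze \cite{he} in perforated domains, by means of the implicit function theorem. His method was carried over to \eqref{equation} with $B=0$ by Ding, Hamel and Zhao \cite{dhz} for $N=1$, and by Ding, Liang and Liu \cite{dll} for symmetric $A$ in any dimension. Averaging of traveling waves in rapidly varying media is also studied in \cite{msu}. General advection, nonsymmetric diffusion and uniformity in $e$ were first treated in \cite{dx}, again by the implicit function theorem. The case of a vanishing homogenized speed, which we do not consider, is studied for $N=1$ in \cite{dlx}. Our purpose is to give a simpler proof of the existence and homogenization theorem of \cite{dx}.

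\subsection{Existence and homogenization for small $L>0$}

A bar will always denote the mean over $y\in\T^N$. Given $e\in\mathbb S^{N-1}$, let $\chi_1$ and $\zeta$ be the zero-mean solutions on $\T^N$ of
\begin{equation}\label{cell}
\nabla\cdot(A(e+\nabla\chi_1))=0,\qquad \nabla\cdot(A^T\nabla\zeta-B)=0 .
\end{equation}
The corrector $\chi_1$ is of class $C^2$ and depends linearly on $e$. Put $p=e+\nabla\chi_1$. The effective diffusion and drift are defined by $A^{\rm hom}e=\overline{Ap}$ and $\langle B\rangle_A=\overline{B-A^T\nabla\zeta}$, and we abbreviate
$$a=A^{\rm hom}e\cdot e,\qquad b=\langle B\rangle_A\cdot e.$$
We make the following assumption on the homogenized equation $u_t=\nabla\cdot(A^{\rm hom}\nabla u)+\langle B\rangle_A\cdot\nabla u+\bar f(u)$.
\begin{itemize}
\item[{\bf (H1)}] For each $e\in\mathbb S^{N-1}$, there is a traveling wave $(\phi_{0,e},c_{0,e})$, that is, a solution of
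\begin{equation}\label{homo-wave}
a\phi_{0,e}''+(b+c_{0,e})\phi_{0,e}'+\bar f(\phi_{0,e})=0\ \hbox{ in }\R,\quad \phi_{0,e}(-\infty)=1,\quad\phi_{0,e}(+\infty)=0.
\end{equation}
\end{itemize}
We translate the profile so that $\phi_{0,e}(0)=1/2$.

\begin{theorem}\label{main}
Assume {\rm (H1)} and let $\gamma>0$. There are constants $L_*,C>0$, depending only on $A$, $B$, $f$ and $\gamma$, with the following property. If $|c_{0,e}|\ge\gamma$ and $0<L<L_*$, then \eqref{equation} has a moving pulsating wave $(\phi_{L,e},c_{L,e})$ in the direction $e$, and
\begin{equation}\label{rate}
\|\phi_{L,e}-\phi_{0,e}\|_{H^1(\R\times\T^N)}+|c_{L,e}-c_{0,e}|\le CL.
\end{equation}
In particular:
\begin{itemize}
\item[{\rm (i)}] in each direction with $c_{0,e}\ne0$, moving pulsating waves exist for all small $L>0$ and converge to $(\phi_{0,e},c_{0,e})$ as $L\to0^+$;
\item[{\rm (ii)}] if $c_{0,e}\ne0$ for all $e\in\mathbb S^{N-1}$, then the range of $L$ and the convergence are uniform in $e$.
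\end{itemize}
\end{theorem}

Statements (i) and (ii) form Theorem 1.1 of \cite{dx}. For fixed $e$, the rate \eqref{rate} is Theorem 1.3 there. The separate uniqueness result \cite[Theorem 1.2]{dx} is neither reproved nor used below. It shows that our waves are translates of those in \cite{dx}.

The proof rests on two observations. First, we replace the phase $x\cdot e-ct$ by
$$s=x\cdot e+L\chi_1(x/L)-ct.$$
On functions of $s$ alone, the differential operator then contains no negative power of $L$, and the mean of its coefficients gives the homogenized operator. Secondly, the energy inequality that bounds the resolvent also shows that it gains a factor $L$ on functions with zero mean. We can therefore solve for the mean of an error by an ODE and for the remainder by the resolvent, and this procedure is a contraction.

As a result, no limit $L\to0$ has to be taken in the linear problem. The parts of the proof in \cite{dx} devoted to weak and strong convergence of resolvents, their continuity in the parameters, Fr\'echet differentiability and operator-norm continuity of the derivative all disappear. So do the gluing of local branches in $e$ by uniqueness and the second-order correctors used for the rate.

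Several ingredients are borrowed. Harmonic coordinates are a classical tool in homogenization, going back at least to Kozlov \cite{ko}. The use of a shifted resolvent and of the linearization at $\phi_{0,e}$ comes from \cite{he}. The Fourier transform in the phase variable, with separate use of real and imaginary parts, is taken from \cite[Lemma 2.1]{dx}, and is a form of Kaplan's hidden coercivity \cite{ka}. Operator-norm bounds of order $L$ are familiar in linear homogenization from the work of Birman and Suslina \cite{bs}. What we add is the combination of these ideas in Lemma \ref{lem-T} and in the fixed point map of Section 3.

\subsection{First-order expansion of the wave speed}

From now on we write $(\phi_0,c_0)$ for $(\phi_{0,e},c_{0,e})$, and set
\begin{equation}\label{wR}
\begin{gathered}
\kappa=b+c_0,\qquad w(s)=\exp(\kappa s/a)\,\phi_0'(s),\\
R(s,y)=(Ap\cdot p)\phi_0''(s)+(B\cdot p+c_0)\phi_0'(s)+f(y,\phi_0(s)).
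\end{gathered}
\end{equation}
We shall see that $\bar R=0$. Hence, for each $s$, there is a unique zero-mean solution $\Psi(s,\cdot)$ of $-\nabla_y\cdot(A\nabla_y\Psi)=R$ on $\T^N$.

\begin{theorem}\label{speed}
The speeds in Theorem {\rm\ref{main}} satisfy $c_{L,e}=c_0+Lc_1+O(L^2)$, uniformly over the directions with $|c_{0,e}|\ge\gamma$, where
\begin{equation}\label{c1}
c_1=-\Big(\int_\R\phi_0'w\Big)^{-1}\int_{\R\times\T^N}\big(A\nabla_y\partial_s\Psi\cdot p+B\cdot\nabla_y\Psi\big)w .
\end{equation}
\end{theorem}

When $f=f(u)$, this is \cite[Theorem 1.4]{dx}; we recover the explicit formulas given there in Section 4.2. For earlier speed asymptotics without advection, see \cite{hps,ds}.

\vskip10pt
\noindent{\bf Outline of the paper.} Section 2 introduces the new phase variable and solves two linear problems. Theorem \ref{main} is proved in Section 3. Section 4, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{speed}.

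\section{Two auxiliary linear problems}

Throughout, $0<L\le1$ and $|c_0|\ge\gamma$. The letter $C$ denotes constants depending only on $A$, $B$, $f$ and $\gamma$. We write $\Omega=\R\times\T^N$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$, and regard functions of $s$ as functions on $\Omega$.

\subsection{The equation in the harmonic phase}

By \eqref{cell}, the fields $Ap$ and $B-A^T\nabla\zeta$ are orthogonal to gradients of periodic functions. Therefore
\begin{equation}\label{means}
a=\overline{Ap\cdot p}\ge\eta_0,\qquad b=\overline{(B-A^T\nabla\zeta)\cdot p}=\overline{B\cdot p}.
\end{equation}
We look for a solution of \eqref{equation} of the form
\begin{equation}\label{ansatz}
U(t,x)=V\big(x\cdot e+L\chi_1(x/L)-ct,\ x/L\big),\qquad c=c_0+\sigma .
\end{equation}
The gradient in $x$ acts on $V(s,y)$ as $\nabla_L=p(y)\partial_s+L^{-1}\nabla_y$. Thus the equation to be solved is
\begin{equation}\label{profile}
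\Acal V+\sigma\partial_sV+f(y,V)=0\quad\hbox{in }\Omega,
\end{equation}
where
$$\Acal V=\nabla_L\cdot(A\nabla_LV)+B\cdot\nabla_LV+c_0\partial_sV$$
is understood in the weak sense. If $u$ depends only on $s$, then $\nabla_Lu=pu'$. Since $\nabla_y\cdot(Ap)=0$, we obtain from \eqref{means} that
\begin{equation}\label{average}
\Acal u=(Ap\cdot p)u''+(B\cdot p+c_0)u'\quad\hbox{and}\quad\overline{\Acal u}=au''+\kappa u' .
\end{equation}
In particular, $R=\Acal\phi_0+f(y,\phi_0)$, and $\bar R=0$ by \eqref{homo-wave}.

\subsection{The linearization at the homogenized wave}

The material of this subsection is classical. By Fife and McLeod \cite{fm}, the speed in \eqref{homo-wave} is unique, the normalized profile is unique, and it satisfies $0<\phi_0<1$ and $\phi_0'<0$. Rescaling the variable therefore gives
\begin{equation}\label{scaling}
\phi_{0,e}(s)=\Phi(s/\sqrt a),\qquad c_{0,e}=\tilde c\sqrt a-b,
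\end{equation}
where $\Phi''+\tilde c\,\Phi'+\bar f(\Phi)=0$ and the pair $(\Phi,\tilde c)$ does not depend on $e$. As $\eta_0\le a\le C$, all the bounds below are uniform in $e$.

Both limiting states are saddle points of the ODE. Thus $\phi_0$, $\phi_0'$ and $\phi_0''$ are $O(\exp(\lambda s))$ as $s\to+\infty$, where $\lambda$ is the negative root of $a\lambda^2+\kappa\lambda+\bar f'(0)=0$. The other root $-\lambda-\kappa/a$ is positive, so $w$ and $\exp(\kappa s/a)\phi_0''$ also decay exponentially at $+\infty$. The same argument applies at $-\infty$, with $1-\phi_0$ in place of $\phi_0$. Differentiating \eqref{homo-wave} twice shows that $\phi_0'\in H^3(\R)$. Since $|f(y,\phi_0)|\le C\min(\phi_0,1-\phi_0)$, it follows that
\begin{equation}\label{R-bound}
\|R\|+\|\partial_sR\|+\|\partial_s^2R\|\le C.
\end{equation}
Set $Hu=au''+\kappa u'+\bar f'(\phi_0)u$.

\begin{lemma}\label{lem-H}
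For each $h\in L^2(\R)$, there is a unique $(u,\sigma)\in H^2(\R)\times\R$ such that $Hu+\sigma\phi_0'=h$ and $u(0)=0$. It satisfies $\|u\|_{H^2(\R)}+|\sigma|\le C\|h\|$. Moreover, $\int_\R wHu=0$ for every $u\in H^2(\R)$.
\end{lemma}

\begin{proof}
For $u\in H^2(\R)$, the function $W=a\exp(\kappa s/a)(u'\phi_0'-u\phi_0'')$ tends to $0$ at $\pm\infty$. Since $H\phi_0'=0$, we have $W'=wHu$, which proves the last assertion.

Suppose that $Hu+\sigma\phi_0'=0$ and $u(0)=0$. Integrating against $w$ gives $\sigma=0$, because $\phi_0'w>0$. Then $W\equiv0$, so $u$ is a multiple of $\phi_0'$, and $u(0)=0$ forces $u=0$. Thus the map $(u,\sigma)\mapsto(Hu+\sigma\phi_0',u(0))$ from $H^2(\R)\times\R$ to $L^2(\R)\times\R$ is injective.

Changing the coefficient $\bar f'(\phi_0)$ on a compact interval makes it uniformly negative. The resulting operator $H_0:H^2(\R)\to L^2(\R)$ is invertible by the Lax--Milgram theorem. Our map is a compact perturbation of $(u,\sigma)\mapsto(H_0u,\sigma)$, so it is an isomorphism by the Fredholm alternative. The bound is uniform in $e$ by \eqref{scaling}.
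\end{proof}

\subsection{The resolvent estimate}

Fix $\beta=1+\|B\|_\infty^2/\eta_0$. The next lemma is the only estimate for $\Acal$ that we need.

\begin{lemma}\label{lem-T}
For each $h\in L^2(\Omega)$, the equation $(\beta-\Acal)z=h$ has a unique weak solution $z=Th$ in $H^1(\Omega)$, and
\begin{equation}\label{T1}
\|Th\|_{H^1(\Omega)}\le C\|h\|.
\end{equation}
If $\bar h=0$, then
\begin{equation}\label{T2}
\|Th\|\le CL\|h\|\quad\hbox{and}\quad\|Th\|_{H^1(\Omega)}\le CL\big(\|h\|+\|\partial_sh\|\big),
\end{equation}
the latter whenever $\partial_sh\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $s$, with dual variable $\tau$. Then $\nabla_L$ becomes $D=i\tau p+L^{-1}\nabla_y$. Let $(\cdot,\cdot)$ and $\|\cdot\|_\T$ be the inner product and norm of complex $L^2(\T^N)$. The equation says that, for almost every $\tau$, the function $v=\hat z(\tau,\cdot)$ satisfies
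\begin{equation}\label{fiber}
Q(v,\varphi):=(ADv,D\varphi)-(B\cdot Dv,\varphi)+(\beta-ic_0\tau)(v,\varphi)=(\hat h,\varphi)
\end{equation}
for all $\varphi\in H^1(\T^N;\CC)$. Ellipticity and the choice of $\beta$ give
$$\operatorname{Re}Q(v,v)\ge\frac{\eta_0}2\|Dv\|_\T^2+\|v\|_\T^2 .$$
By the Lax--Milgram theorem, \eqref{fiber} has a unique solution, and the solution operator is continuous in $\tau$. Taking imaginary parts, we also find
$$\gamma|\tau|\,\|v\|_\T^2\le|\operatorname{Im}Q(v,v)|+C\big(\|Dv\|_\T^2+\|v\|_\T^2\big).$$
With $m=(1+|\tau|)^{1/2}$, these two inequalities yield
\begin{equation}\label{energy}
E^2:=\|Dv\|_\T^2+m^2\|v\|_\T^2\le C|Q(v,v)|=C|(\hat h,v)|.
\end{equation}
The definition of $E$ and the identity $\nabla_yv=L(Dv-i\tau pv)$ give
\begin{equation}\label{vE}
\|v\|_\T\le E/m,\qquad\|\nabla_yv\|_\T\le CLmE .
\end{equation}

For general $h$, we have $|(\hat h,v)|\le\|\hat h\|_\T E/m$. Hence $mE\le C\|\hat h\|_\T$, and
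$$(1+|\tau|)\|v\|_\T+\|\nabla_yv\|_\T\le CmE\le C\|\hat h\|_\T .$$
By Plancherel's theorem, the inverse transform $z$ belongs to $H^1(\Omega)$ and satisfies \eqref{T1}. By uniqueness, it is real when $h$ is real.

If $\bar h=0$, then $\hat h(\tau,\cdot)$ has zero mean. The Poincar\'e inequality and \eqref{vE} now give
$$|(\hat h,v)|\le C\|\hat h\|_\T\|\nabla_yv\|_\T\le CLm\|\hat h\|_\T E .$$
Thus $E\le CLm\|\hat h\|_\T$ by \eqref{energy}, and \eqref{vE} yields
$$\|v\|_\T\le CL\|\hat h\|_\T,\qquad(1+|\tau|)\|v\|_\T+\|\nabla_yv\|_\T\le CL(1+|\tau|)\|\hat h\|_\T .$$
Plancherel's theorem turns these bounds into \eqref{T2}.
\end{proof}

\section{Existence of pulsating waves: Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
We solve \eqref{profile} in the first two steps, and return to \eqref{equation} in the last two.

\smallskip
{\bf Step 1:} Reduction to a fixed point problem.

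Let $q(s,y)=\partial_uf(y,\phi_0(s))$, so that $\bar q=\bar f'(\phi_0)$. Given $g\in L^2(\Omega)$, use Lemmas \ref{lem-H} and \ref{lem-T} to define, in this order, $(u,\sigma)$, $k$ and $z$ by
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&Hu+\sigma\phi_0'=-\bar g,\quad u(0)=0,\\
&k=\Acal u+qu+\sigma\phi_0'+g,\\
&z=T(R+k).
\end{aligned}\right.
\end{equation}
By \eqref{average}, we have $k\in L^2(\Omega)$ and $\bar k=Hu+\sigma\phi_0'+\bar g=0$. Put $V=\phi_0+u+z$. Adding the identities
$$\Acal\phi_0=R-f(y,\phi_0),\qquad\Acal u+\sigma\phi_0'=k-qu-g,\qquad\Acal z=\beta z-R-k,$$
we obtain
$$\Acal V+\sigma\partial_sV+f(y,V)=\Ncal(g)-g,$$
where
\begin{equation}\label{N}
\Ncal(g)=\beta z+\sigma\partial_s(u+z)+F(u,z),\qquad F(u,z)=f(y,\phi_0+u+z)-f(y,\phi_0)-qu.
\end{equation}
Every fixed point of $\Ncal$ therefore gives a solution of \eqref{profile}.

\smallskip
{\bf Step 2:} The map $\Ncal$ is a contraction on a ball of radius $O(L)$.

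Take $g_1,g_2\in L^2(\Omega)$, and let $\delta$ denote the difference of the corresponding quantities. The maps $g\mapsto u,\sigma,k$ are linear, and $\delta z=T\delta k$ with $\overline{\delta k}=0$. Hence \eqref{average} and the two lemmas give
\begin{equation}\label{diff}
\|\delta u\|_{H^2(\R)}+|\delta\sigma|+\|\delta k\|+\|\delta z\|_{H^1(\Omega)}\le C\|\delta g\|,\qquad\|\delta z\|\le CL\|\delta g\| .
\end{equation}
For $g=0$, we have $u=0$, $\sigma=0$ and $z=TR$. Since $\bar R=0$, \eqref{R-bound} and \eqref{T2} give $\|TR\|_{H^1(\Omega)}\le CL$. It follows that $\|\Ncal(0)\|\le CL$ and, by \eqref{diff}, that for every $g$,
\begin{equation}\label{size}
\|u\|_{H^2(\R)}+|\sigma|+\|z\|_{H^1(\Omega)}\le C(L+\|g\|).
\end{equation}

Now let $\|g_1\|,\|g_2\|\le\rho$. We estimate the three terms of $\Ncal$. By \eqref{diff} and \eqref{size},
$$\|\beta\,\delta z\|\le CL\|\delta g\|,\qquad\|\delta(\sigma\partial_s(u+z))\|\le C(L+\rho)\|\delta g\| .$$
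For the third term, the pointwise bounds $|\partial_zF|\le C$ and $|\partial_uF|\le C(|u|+|z|)$ imply
$$\|\delta F\|\le C\|\delta z\|+C\big(\|u_1\|+\|u_2\|+\|z_1\|\big)\|\delta u\|_{L^\infty(\R)}\le C(L+\rho)\|\delta g\|,$$
where we used the one-dimensional embedding $H^1(\R)\subset L^\infty(\R)$. Thus there is a constant $C_1$, depending only on $A$, $B$, $f$ and $\gamma$, such that
$$\|\Ncal(0)\|\le C_1L,\qquad\|\Ncal(g_1)-\Ncal(g_2)\|\le C_1(L+\rho)\|g_1-g_2\| .$$
Choose $\rho=2C_1L$. If $C_1(1+2C_1)L\le1/2$, then $\Ncal$ maps the closed ball of radius $\rho$ in $L^2(\Omega)$ into itself, with Lipschitz constant at most $1/2$. Let $g$ be its fixed point. Then $(V,\sigma)$ solves \eqref{profile}, and \eqref{size} gives
\begin{equation}\label{final}
\|g\|+\|u\|_{H^2(\R)}+|\sigma|+\|z\|_{H^1(\Omega)}\le CL .
\end{equation}
We decrease the upper bound $L_*$ on $L$ so that $|\sigma|\le\gamma/2$. Then $c:=c_0+\sigma\ne0$.

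\smallskip
{\bf Step 3:} Proof of \eqref{rate}.

Set $c_{L,e}=c$ and $\phi_{L,e}(\xi,y)=V(\xi+L\chi_1(y),y)$. Then
$$\phi_{L,e}(\xi,y)-\phi_0(\xi)=(u+z)(\xi+L\chi_1(y),y)+L\chi_1(y)\int_0^1\phi_0'(\xi+\vartheta L\chi_1(y))\,d\vartheta .$$
For $\vartheta\in[0,1]$, the shear $(\xi,y)\mapsto(\xi+\vartheta L\chi_1(y),y)$ preserves measure and has derivatives bounded by $C$. Composition with it therefore has norm at most $C$ on $H^1(\Omega)$. So \eqref{rate} follows from \eqref{final} and $\phi_0'\in H^1(\R)$.

\smallskip
{\bf Step 4:} The pair $(\phi_{L,e},c)$ is a pulsating wave.

Since $c\ne0$, the change of variables in \eqref{ansatz} is a $C^2$ diffeomorphism of $\R\times\R^N$ with constant Jacobian. Hence $U(t,x)=\phi_{L,e}(x\cdot e-ct,x/L)$ is a weak solution of \eqref{equation} in $H^1_{\rm loc}(\R\times\R^N)$. As $f$ is Lipschitz in $u$ and vanishes at $0$ and $1$, both $Z=U$ and $Z=1-U$ solve a linear equation
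$$Z_t=\nabla\cdot(A(x/L)\nabla Z)+B(x/L)\cdot\nabla Z+\mu(t,x)Z,\qquad\mu\in L^\infty .$$
We use the interior regularity theory for such equations \cite[Chapter III]{lsu}. A weak solution is locally H\"older continuous and satisfies
$$|Z(t,x)|\le C_L\|Z\|_{L^2((t-1,t)\times\{|x'-x|<1\})},$$
with $C_L$ independent of $(t,x)$, and it is classical if $\mu Z$ is locally H\"older continuous. Here $\mu Z=\pm f(x/L,U)$, so $U$ is a classical solution.

In the variables $(\xi,y)$, the local bound and periodicity give
$$|\phi_{L,e}(\xi,y)|\le C_L'\|\phi_{L,e}\|_{L^2(\{|\xi'-\xi|<1+|c|\}\times\T^N)},$$
with $C_L'$ independent of $(\xi,y)$, and likewise for $1-\phi_{L,e}$. By Step 3, $\phi_{L,e}\in L^2(\R^+\times\T^N)$ and $1-\phi_{L,e}\in L^2(\R^-\times\T^N)$. This proves \eqref{limits}.

If $U$ took a negative value, then by \eqref{limits} it would attain a negative minimum. At that point, \eqref{equation} would give $0=U_t\ge f(x/L,U)>0$, which is impossible. Similarly $U\le1$. The strong maximum principle and \eqref{limits} then yield $0<U<1$, that is, $0<\phi_{L,e}<1$.

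\smallskip
This proves the main assertion. Statement (i) follows by taking $\gamma=|c_{0,e}|$. For (ii), the map $e\mapsto c_{0,e}$ is continuous by \eqref{scaling}, so we may take $\gamma=\min_{e\in\mathbb S^{N-1}}|c_{0,e}|>0$.
\end{proof}

\section{Expansion of the speed: Proof of Theorem \ref{speed}}

\subsection{The general formula}

\begin{proof}[Proof of Theorem {\rm\ref{speed}}]
Let $g,u,\sigma,k,z$ correspond to the fixed point of Section 3. For functions, $O(L^j)$ refers to the norm of $L^2(\Omega)$.

We first find the leading term of $z$. The cell problem for $\Psi$ commutes with $\partial_s$. By \eqref{R-bound}, the functions $\partial_s^j\Psi$ and $\nabla_y\partial_s^j\Psi$ are therefore $O(1)$ for $j\le2$. Expanding $\Acal$ in powers of $L$, we get
$$(\beta-\Acal)(L^2\Psi)=R-Lr+O(L^2),$$
where
$$r=\nabla_y\cdot(Ap\,\partial_s\Psi)+A\nabla_y\partial_s\Psi\cdot p+B\cdot\nabla_y\Psi=O(1).$$
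Applying $T$ gives $TR=L\,Tr+O(L^2)$. Let $\psi\in H^2(\R)$ solve the constant-coefficient equation
$$\beta\psi-a\psi''-\kappa\psi'=\bar r,$$
so that $\|\psi\|_{H^2(\R)}\le C$. By \eqref{average}, the function $r-(\beta-\Acal)\psi$ is $O(1)$ and has zero mean. Hence $Tr=\psi+O(L)$ by \eqref{T2}. Also $Tk=O(L^2)$ by \eqref{diff} and \eqref{final}. Altogether,
$$z=L\psi+O(L^2).$$

We insert this into $g=\Ncal(g)$. By \eqref{final}, $\sigma\partial_s(u+z)=O(L^2)$, and $u+L\psi$ has norm at most $CL$ in both $L^2(\R)$ and $L^\infty(\R)$. Taylor's formula thus gives
$$F(u,z)=F(u,L\psi)+O(L^2)=Lq\psi+O(L^2).$$
Consequently,
$$\bar g=L(\beta+\bar q)\psi+O(L^2)=L(H\psi+\bar r)+O(L^2).$$
Integrate the first equation of \eqref{scheme} against $w$. By Lemma \ref{lem-H}, the terms $Hu$ and $H\psi$ drop out, and
$$\sigma\int_\R\phi_0'w=-L\int_\R\bar rw+O(L^2).$$
The first term of $r$ has zero mean, and $\int_\R\phi_0'w\ge1/C$ by \eqref{scaling}. Hence $\sigma=Lc_1+O(L^2)$, with $c_1$ as in \eqref{c1}.
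\end{proof}

\subsection{Spatially homogeneous reactions}

Suppose that $f=f(u)$. As in \cite{dx}, let $\chi_2$ and $\eta_1$ be the zero-mean solutions on $\T^N$ of
$$\nabla\cdot(A\nabla\chi_2)=a-Ap\cdot e-\nabla\cdot(\chi_1Ae),\qquad\nabla\cdot(A\nabla\eta_1)=b-B\cdot p .$$
Since $\nabla\cdot(\chi_1A\nabla\chi_1)=Ap\cdot\nabla\chi_1-\nabla\cdot(\chi_1Ae)$, the function $\theta=\chi_2-\chi_1^2/2$ satisfies $\nabla\cdot(A\nabla\theta)=a-Ap\cdot p$. Now $R=(Ap\cdot p-a)\phi_0''+(B\cdot p-b)\phi_0'$, so $\nabla_y\Psi=\phi_0''\nabla\theta+\phi_0'\nabla\eta_1$. Formula \eqref{c1} becomes
\begin{equation}\label{c1-hom}
c_1=-d_1-\Big(\int_\R\phi_0'w\Big)^{-1}\int_\R(d_2\phi_0''+d_3\phi_0''')w,
\end{equation}
with
\begin{equation}\label{d123}
d_1=\overline{B\cdot\nabla\eta_1},\qquad d_2=\overline{A\nabla\eta_1\cdot p+B\cdot\nabla\theta},\qquad d_3=\overline{A\nabla\theta\cdot p}.
\end{equation}

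To compare with \cite{dx}, test the equations for $\eta_1$ and $\theta$ with $\chi_1$. Using $\overline{\chi_1}=0$ and $\overline{Ap\cdot\nabla(\chi_1^2)}=0$, we find
$$\overline{A\nabla\eta_1\cdot\nabla\chi_1}=\overline{\chi_1B\cdot p},\qquad\overline{A\nabla\theta\cdot\nabla\chi_1}=\overline{\chi_1Ap\cdot e}.$$
Substituting $p=e+\nabla\chi_1$ and $\nabla\theta=\nabla\chi_2-\chi_1\nabla\chi_1$ in \eqref{d123} then gives
$$d_2=\overline{A\nabla\eta_1\cdot e+\chi_1B\cdot e+B\cdot\nabla\chi_2},\qquad d_3=\overline{\chi_1Ae\cdot e+A\nabla\chi_2\cdot e}.$$
These are the constants of \cite[Theorem 1.4]{dx}.

Finally, let $A$ be symmetric. Then $\overline{A\nabla v\cdot p}=0$ for every periodic $v$, so \eqref{d123} gives $d_3=0$ and $d_2=\overline{B\cdot\nabla\theta}$. The equations for $\zeta$ and $\eta_1$ give $d_1=\overline{A\nabla\eta_1\cdot\nabla\zeta}=\overline{\zeta B\cdot p}$. An integration by parts gives $\int_\R\phi_0''w=-\frac{\kappa}{2a}\int_\R\phi_0'w$. Hence \eqref{c1-hom} reduces to
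$$c_1=-\overline{\zeta B\cdot p}+\frac{b+c_0}{2a}\,\overline{B\cdot\nabla(\chi_2-\chi_1^2/2)},$$
which is the second formula of that theorem.

\begin{thebibliography}{99}

\bibitem{bs} M.~Sh. Birman and T.~A. Suslina, Second order periodic differential operators. Threshold properties and homogenization, {\it St. Petersburg Math. J.} {\bf 15} (2004), 639--714.

\bibitem{dhz} W. Ding, F. Hamel and X.-Q. Zhao, Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat, {\it Indiana Univ. Math. J.} {\bf 66} (2017), 1189--1265.

\bibitem{dlx} W. Ding, X. Liang and L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228 (2026).

\bibitem{dll} W. Ding, Z. Liang and W. Liu, Continuity of pulsating wave speeds for bistable reaction-diffusion equations in spatially periodic media, arXiv:2208.06560 (2022).

\bibitem{dx} W. Ding and L. Xu, Bistable pulsating waves with periodic advection: homogenization and sharp speed asymptotics, arXiv:2609.39444 (2026).

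\bibitem{ds} F. Dkhil and A. Stevens, Traveling wave speeds in rapidly oscillating media, {\it Discrete Contin. Dyn. Syst.} {\bf 25} (2009), 89--108.

\bibitem{fm} P.~C. Fife and J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{he} S. Heinze, Wave solutions to reaction-diffusion systems in perforated domains, {\it Z. Anal. Anwendungen} {\bf 20} (2001), 661--676.

\bibitem{hps} S. Heinze, G. Papanicolaou and A. Stevens, Variational principles for propagation speeds in inhomogeneous media, {\it SIAM J. Appl. Math.} {\bf 62} (2001), 129--148.

\bibitem{ka} S. Kaplan, Abstract boundary value problems for linear parabolic equations, {\it Ann. Scuola Norm. Sup. Pisa} (3) {\bf 20} (1966), 395--419.

\bibitem{ko} S.~M. Kozlov, The averaging of random operators, {\it Mat. Sb.} {\bf 109(151)} (1979), 188--202.

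\bibitem{lsu} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{msu} K. Matthies, G. Schneider and H. Uecker, Exponential averaging for traveling wave solutions in rapidly varying periodic media, {\it Math. Nachr.} {\bf 280} (2007), 408--422.

\bibitem{xin} J. Xin, Front propagation in heterogeneous media, {\it SIAM Rev.} {\bf 42} (2000), 161--230.

\end{thebibliography}

\end{document}
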